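\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact structure factors for vacancy-mediated disordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the time-dependent structure factors of a phase separated lattice that is disordered by one Brownian vacancy. This problem had been solved only for Kawasaki dynamics. The result holds in all dimensions $d\ge2$, for any initial pattern with sharp interfaces and any fixed mode index. We prove that its relative error vanishes, as the lattice size $L$ grows, at all times $t\gg L^2$. The vacancy generates a nonlocal noise that has no counterpart in Kawasaki dynamics. This noise accounts for two unexplained features of earlier simulations: the even structure factors first grow linearly in time, and the higher ones then overshoot and pass through a dip.
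\end{abstract}

\maketitle

When an ordered alloy is heated, its components usually mix through the motion of a few vacancies. On large scales the mean composition then obeys a diffusion equation \cite{MFT}, as it would if neighboring atoms exchanged places directly. The mean profile therefore says little about the mechanism of mixing.

Aspelmeier, Schmittmann and Zia (ASZ) \cite{ASZ} found that the fluctuations say more. They simulated Kawasaki dynamics (KD) and vacancy-mediated dynamics (VMD), and saw qualitatively different structure factors. They solved KD for large lattices, but left VMD open. In this letter we solve VMD, with a bound on the error, and identify the origin of the differences.

The lattice is periodic, with $N=L^d$ sites, $d\ge2$, and spins $s_x=\pm1$. One spin is tagged as the vacancy, and its initial position is uniformly random. At each time step the vacancy, at $v$, picks one of the $2d$ unit vectors $b$ at random and exchanges with the spin at $v+b$. (In KD the tag is reassigned at random after every step.) We study
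\[
S_k(t)=N^{-1}\langle|\tilde s_k(t)|^2\rangle,\qquad \tilde s_k=\sum_x s_xe^{ik\cdot x}.
\]
Wave vectors are written $k=2\pi n/L$ and $p=2\pi m/L$, where $n$ and $m$ have integer components in $(-L/2,L/2]$. The initial pattern enters through the weights $a_m=|\tilde s_p(0)|^2/N^2$, which sum to one. We assume that, for some constant $A$,
\begin{equation}
1-a_0\ge 1/A,\qquad \sum_{|m|>M}a_m\le A/M\quad\text{for all }M\ge1. \label{porod}
\end{equation}
This holds whenever each species fills a finite fraction of the lattice and there are $O(L^{d-1})$ broken bonds. Indeed, in that case
\[
\sum_ma_m(1-\cos p_ih)=\frac1{2N}\sum_x(s_{x+he_i}-s_x)^2=O(h/L),
\]
and the average of $1-\cos p_ih$ over integers $0\le h<\lceil L/M\rceil$ is at least $1/2$ if $|m_i|\ge M$. ASZ start from a \emph{slab} of width $L/2$, normal to $e_1$. They call the modes along $e_1$ even or odd according to their index. The even ones vanish at $t=0$.

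We briefly recall what is known. For the slab, ASZ showed that the even KD structure factors start as $t^{3/2}$ and have no dips. Their VMD data show instead an exponent near $1$, dips in the higher even modes, and an overall slowing by a factor of about $4.5$ in $d=2$. The motion of a \emph{single} tracer under VMD is well understood \cite{BH,CH,Hough}. Its diffusivity is reduced by the correlation factor
\begin{equation}
f=\frac{1-\alpha}{1+\alpha},\qquad \alpha=g(2e_1),\qquad
g(y)=\int_{[-\pi,\pi]^d}\frac{d^dq}{(2\pi)^d}\,\frac{1-\cos q\cdot y}{\omega(q)}, \label{f}
\end{equation}
where $\omega(q)=\sum_b(1-\cos q\cdot b)$. In $d=2$, $f=1/(\pi-1)$. Since $2g$ is the effective resistance of the infinite lattice, the triangle inequality gives $\alpha\le2g(e_1)=1/d$. Hence $f\ge1/2$ for $d\ge3$.

With all spins labeled, VMD is the ``fifteen puzzle.'' Morris and Raymer \cite{MR} and Chu and Hough \cite{CH} studied its mixing time, and Hough \cite{Hough} has just proved cutoff, with the sharp constant, in every $d\ge2$. These theorems give relaxation rates. The structure factor requires in addition the correlation of \emph{two} tracers to order $1/N$, which to our knowledge has not been calculated.

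Our result is the following. Define the scaled time $\theta=4\pi^2ft/(dL^{d+2})$, and let $\epsilon=L^{-1/2}\ln^3L$. \emph{Fix $d\ge2$, $A$ and $n\ne0$. For large $L$, uniformly in $t\ge L^2$ and in all initial patterns obeying (\ref{porod}),}
\begin{equation}
S_k(t)=\left[S_k(0)\,e^{-n^2\theta}+V_n(\theta)\right]\left[1+O\!\left(\epsilon+L/\sqrt t\,\right)\right], \label{main}
\end{equation}
\emph{where}
\begin{gather}
V_n(\theta)=n^2\int_0^\theta e^{-n^2(\theta-\theta')}Q_n(\theta')\,d\theta',\qquad
Q_n(\theta)=1+\sum_m a_m\,(B_{nm}-1)\,e^{-m^2\theta}, \label{VQ}\\
B_{nm}=\frac{n^2m^2-(1-f^2)(n\cdot m)^2}{f\,n^2\,|n-m|^2}\quad(m\ne n),\qquad B_{nn}=\frac1f . \label{B}
\end{gather}
\emph{Moreover, the variance of $\tilde s_k(t)$ equals $NV_n(\theta)$, with the same relative error.} The last statement gives $V_n$ a meaning even when the first term in (\ref{main}) is much larger.

We first give a simple picture of the kernel $B$. We then prove (\ref{main}), and finally apply it to the slab.

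\paragraph*{A ``two-noise'' model.}

This section is heuristic and is not used in the proof. Let $\psi$ be the coarse-grained magnetization, and let $\rho_v$ and $j_v$ be the density and current of the vacancy. Spins diffuse only where the vacancy is, and they move opposite to it. Apart from a local exchange noise, the spin current should therefore be
\[
j=-\frac f{2d}\,\rho_v\nabla\psi-\psi\,j_v .
\]
This has the form of Quastel's color diffusion equation \cite{Quastel} near full packing. (Newman \cite{Newman} gave an earlier continuum theory for a single vacancy.) Mean-field theory sets $\rho_v=1/N$ and $j_v=0$.

However, $j_v=-\nabla\rho_v/2d+\chi$ contains a white noise $\chi$, and on the slow time scale of the spins $\nabla\cdot j_v=0$. At wave vector $q$, the longitudinal part of $\chi$ thus produces a fluctuation $\delta\rho_v\propto1/|q|$. The vacancy visits some regions more often than others, and these mix faster. The transverse part of $\chi$ survives in $j_v$ and carries the spins along, much as velocity fluctuations do in a diffusing liquid \cite{VG}.

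Each noise couples to the component $p$ of the profile and feeds the mode $k=p+q$. The two strengths are proportional to
\[
\frac{f^2(k\cdot p)^2}{q^2}\qquad\text{and}\qquad\frac{k^2p^2-(k\cdot p)^2}{q^2},
\]
and their sum is $fk^2B_{nm}$. Both noises act at full strength while the interfaces are still sharp. The local noise, in contrast, is proportional to $1-\psi^2$ and starts from zero.

\paragraph*{Exact lattice calculation.}

We work in the frame of the vacancy, where successive steps are independent permutations \cite{CH}. The plan is to correct the plane wave $e^{ik\cdot x}$ so that it has a simple drift, and then to compute the variance of the remaining noise. Correctors and martingales of this kind go back to Kipnis and Varadhan \cite{KV}. One-tracer test functions were used to bound mixing times in Refs.~\cite{Wilson,MR,Hough}. The new steps are the uniform two-tracer estimate (\ref{pair}) and the exact noise strength (\ref{noise}).

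Below, $C$ denotes constants that depend only on $d$, $A$ and $n$. In steps (i)--(iii) they depend only on $d$. We write $\nabla_bu(y)=u(y+b)-u(y)$ and $\Delta=\sum_b\nabla_b$, and $\|\cdot\|_r$ is the unnormalized $\ell^r$ norm.

The Green function $G(y)=N^{-1}\sum_{q\ne0}e^{iq\cdot y}/\omega(q)$ obeys $\Delta G=1/N-\delta_{y,0}$, $\sum_yG=0$, and the standard bounds
\begin{equation}
\begin{gathered}
\|G\|_\infty\le C\ln L,\qquad \|\nabla G\|_\infty\le C,\qquad \|\nabla G\|_2^2\le C\ln L,\\
\|G\|_1\le CL^2,\qquad \|\nabla G\|_1\le CL,\qquad \|\nabla\nabla G\|_1\le C\ln L .
\end{gathered}\label{green}
\end{equation}
The first line follows from the Fourier sum. The second follows from $G=\int_0^\infty(H_\tau-1/N)\,d\tau$, since the heat kernel $H_\tau=e^{\tau\Delta}\delta_{y,0}$ satisfies $\|\nabla^j(H_\tau-1/N)\|_1\le C(1+\tau)^{-j/2}e^{-\tau/CL^2}$ for $j\le2$. For fixed $y$ we also have $G(0)-G(y)=g(y)+O(1/L)$. This is a Riemann sum for (\ref{f}), whose integrand is bounded and has gradient $O(1/|q|)$.

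\medskip\noindent
(i) \emph{One tracer.} Follow an untagged spin at $x$, and put $y=v-x\ne0$. The step $b$ sends $y$ to $T_by=y+b$, unless $y=-b$. In that case the tracer hops to $x-b$, and $T_b(-b)=b$. Each $T_b$ is a permutation of the nonzero sites, with inverse $T_{-b}$.

For any lattice wave vector with $0<|k|\le2\pi L^{-1/2}$, define
\begin{equation}
\Phi_k=e^{ik\cdot x}u(y),\qquad u(y)=1+\sum_bc_b\,G(y-b),\qquad c_b=e^{ik\cdot b}u(-b)-u(0). \label{u}
\end{equation}
The last relation is a system of $2d$ linear equations, which we solve in a moment. By this relation, the step $b$ changes $\Phi_k$ by $e^{ik\cdot x}w_b(y)$, where
\begin{equation}
w_b(y)=\nabla_bu(y)+c_{-b}\,\delta_{y,-b}\qquad(y\ne0). \label{w}
\end{equation}
Let $\sigma=-\sum_bc_b$. Since $\Delta u=-\sigma/N-\sum_bc_b\delta_{y,b}$, we have $\sum_bw_b(y)=-\sigma/N$ for every $y\ne0$. The mean change of $\Phi_k$ in one step is therefore exactly
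\begin{equation}
-\lambda\,e^{ik\cdot x},\qquad \lambda=\sigma/(2dN). \label{drift}
\end{equation}

To find $c_b$, let $K_{bb'}=G(b+b')-G(e_1)$, so that $(Kc)_b=u(-b)-u(0)$. The system becomes
\begin{equation}
c_b-(Kc)_b=(e^{ik\cdot b}-1)\Big[1+\sum_{b'}G(b+b')\,c_{b'}\Big]. \label{system}
\end{equation}
Up to $O(1/L)$, $K_{bb'}$ equals $g(e_1)-g(b+b')$. This matrix has the eigenvalue $0$ on constant vectors and $-\alpha$ on odd vectors. On even vectors of zero sum its eigenvalue is $2\beta-\alpha$, where $\beta=g(e_1+e_2)$. Since $g$ is harmonic at $e_1$, we have $\alpha+(2d-2)\beta=1$, and so $2\beta-\alpha<1$. Thus $1-K$ has a bounded inverse.

The matrix on the right of (\ref{system}) is $O(|k|\ln L)$, so the solution is unique. It satisfies $c_b=ik\cdot b/(1+\alpha)+O(k^2\ln L)$. The vector $\bar c_{-b}$ solves the same system, so $\sigma$ is real. Summing (\ref{system}) over $b$, and using $\sum_b(Kc)_b=\Delta u(0)=-\sigma/N$, gives
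\[
-\sigma\Big(1-\frac1N\Big)=-\omega(k)u(0)+\sum_b(e^{ik\cdot b}-1)(Kc)_b
=-k^2+\frac{2\alpha}{1+\alpha}k^2+O(|k|^3\ln L).
\]
In terms of $f$,
\begin{equation}
c_b=\tfrac12(1+f)\,ik\cdot b+O(k^2\ln L),\qquad \sigma=fk^2\,[1+O(|k|\ln L)]. \label{c}
\end{equation}
In particular, $2\lambda t=n^2\theta\,[1+O(|k|\ln L)]$.

Writing $u-1=\sum_bc_b\nabla_{-b}G-\sigma G$ and using (\ref{green}), we obtain
\begin{equation}
\|u-1\|_\infty\le C|k|,\qquad \|u-1\|_1\le Ck^2L^2 . \label{unorm}
\end{equation}
On the nonzero sites, $u+w_b$ is a rearrangement of $u$ up to a phase, so the two have the same $\ell^2$ norm. Hence
\begin{equation}
\sum_b\|w_b\|_2^2=-2\,{\rm Re}\sum_{y\ne0}\bar u(y)\sum_bw_b(y)=2\sigma\,[1+O(1/N)]. \label{w2}
\end{equation}
Finally, split $w_b=w_b^{(1)}+w_b^{(2)}$ with $w_b^{(2)}=-\sigma\nabla_bG$. The part $w_b^{(1)}$ contains only second differences of $G$ and the last term of (\ref{w}). By (\ref{green}) and (\ref{w2}),
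\begin{equation}
\|w_b^{(1)}\|_1\le C|k|\ln L,\quad \|w_b^{(1)}\|_2\le C|k|,\quad
\|w_b^{(2)}\|_1\le Ck^2L,\quad \|w_b^{(2)}\|_2\le Ck^2\sqrt{\ln L}. \label{split}
\end{equation}

\medskip\noindent
(ii) \emph{Counting visits.} The relative coordinates of one tracer, or of two, perform a simple random walk on a $2d$-regular graph. This graph has ${\cal N}=N-1$ or ${\cal N}=(N-1)(N-2)$ vertices, respectively. We claim that, from any start,
\begin{equation}
\langle\text{number of visits to a given vertex in $\ell$ steps}\rangle\le\ell/{\cal N}+CL. \label{visits}
\end{equation}

First, the graph has diameter $O(L)$, by the usual sliding-puzzle construction (cf.\ \cite{CH,Hough}). Delete any two sites from the lattice. Two remaining sites at distance $r$ are still joined by a path of length at most $r+C$, because for $d\ge2$ bounded detours avoid the deleted sites. So the vacancy can reach any other site in $O(L)$ steps without disturbing tracers at $x$ and $x'$. Once next to a tracer, it can go around to any other unmarked neighbor of that tracer in $O(1)$ steps and exchange with it. We can thus bring $x'$ to $x+e_1$, and then the vacancy to $x+e_2$, in $O(L)$ steps. All steps are reversible, which proves the bound on the diameter.

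Now let $P$ be the transition matrix and $o$ the given vertex, and solve $(P-1)h=\delta_o-1/{\cal N}$. Sum this equation over any level set $\{h\le h_0\}$. The left side is $1/2d$ times the sum of the increments of $h$ along the edges leaving the set, and these are all positive. The right side is at most $1$. Hence $h$ changes by at most $2d$ along an edge, and by at most $CL$ over the graph. Summing the equation along the walk and averaging gives (\ref{visits}).

\medskip\noindent
(iii) \emph{Two tracers.} For $0<|m|\le L^{1/2}$, all $t\ge0$, and all initial positions of the two tracers and the vacancy, we show that
\begin{equation}
\big\langle e^{ip\cdot(x_t-x'_t)}\big\rangle=e^{-m^2\theta}\,e^{ip\cdot(x_0-x'_0)}+O(m^2L^{-1}\ln^2L). \label{pair}
\end{equation}
Apply step (i) at the wave vector $p$, and let $\Psi=\Phi_p(x,y)\,\overline{\Phi_p(x',y')}$. By (\ref{drift}) and (\ref{unorm}), the mean change of $\Psi$ in one step is
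\[
-2\lambda\Psi+O(\lambda|p|)+\frac{e^{ip\cdot(x-x')}}{2d}\sum_bw_b(y)\,\overline{w_b(y')}.
\]
Iterating gives
\begin{equation}
\big|\langle\Psi_t\rangle-(1-2\lambda)^t\Psi_0\big|\le C|p|+\max_b\sum_{y\ne y'}\nu(y,y')\,|w_b(y)\,w_b(y')|, \label{iter}
\end{equation}
where $\nu(y,y')=\sum_{j<t}(1-2\lambda)^{t-1-j}\,{\rm Prob}(y_j=y,\,y'_j=y')$.

Divide time into blocks of $\lceil1/\lambda\rceil\le CN/p^2$ steps. The weights in $\nu$ fall geometrically from block to block, so (\ref{visits}) gives $\nu\le C[1/(Np^2)+L]\le CL$. In the same way, both marginals of $\nu$ are at most $C(1/p^2+L)\le C/p^2$.

Now insert the splitting (\ref{split}) into (\ref{iter}). The term with two factors $w^{(1)}$ is at most $CL\|w_b^{(1)}\|_1^2\le CLp^2\ln^2L$. By the Cauchy--Schwarz inequality, the other terms are at most
\[
Cp^{-2}\,\|w_b^{(2)}\|_2\big(\|w_b^{(1)}\|_2+\|w_b^{(2)}\|_2\big)\le C|p|\sqrt{\ln L}.
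\]
Finally, $\Psi=e^{ip\cdot(x-x')}+O(|p|)$, and $(1-2\lambda)^t=e^{-m^2\theta}+O(|p|\ln L)$ uniformly in $t$. Since $|p|\ge2\pi/L$, all these errors are $O(Lp^2\ln^2L)$. This proves (\ref{pair}).

\medskip\noindent
(iv) \emph{Correlations seen from the vacancy.} Put $\eta_t(y)=s_{v-y}(t)$, and $\Gamma_t(y,y')=\langle\eta_t(y)\eta_t(y')\rangle$ for distinct nonzero $y,y'$. The step $b$ gives $\eta_{t+1}(y)=\eta_t(T_{-b}y)$. Since $b$ and $-b$ are equally likely, $\Gamma_t=P^t\Gamma_0$, where $P$ is the two-tracer transition matrix.

The vacancy starts at a uniformly random site, so $\Gamma_0(y,y')=\sum_ma_me^{ip\cdot(y-y')}$. As $y-y'=x'-x$, we may apply (\ref{pair}) to each term with $0<|m|\le M=L^{1/2}/\ln L$. The term $m=0$ is constant. By (\ref{porod}), the remaining terms contribute $O(1/M)$, and $\sum_{|m|\le M}m^2a_m\le CM$. Therefore, uniformly in $t$, $y$ and $y'$,
\begin{equation}
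\Gamma_t(y,y')=\sum_{|m|\le M}a_m\,e^{-m^2\theta}e^{ip\cdot(y-y')}+O(L^{-1/2}\ln L). \label{Gamma}
\end{equation}
This estimate is too crude to give $S_k$ directly. We need it only to evaluate the noise.

\medskip\noindent
(v) \emph{The noise.} From now on $n$ is fixed, and $u$, $w_b$, $\lambda$ refer to $k=2\pi n/L$. Define the corrected amplitude
\[
Z=\sum_{x\ne v}s_x\,e^{ik\cdot x}\,u(v-x).
\]
By (\ref{unorm}), $|Z-\tilde s_k|\le C$ in every configuration. The step $b$ changes $Z$ by $e^{ik\cdot v}\sum_{y\ne0}\eta(y)e^{-ik\cdot y}w_b(y)$. We square this and average, using $\eta^2=1$ on the diagonal and (\ref{Gamma}) off it. Since $\|w_b\|_1\le C|k|\ln L$ for fixed $n$, the result is
\begin{equation}
\|w_b\|_2^2+\sum_{|m|\le M}a_me^{-m^2\theta}\Big(|\hat w_b(k-p)|^2-\|w_b\|_2^2\Big)+O(k^2\epsilon), \label{sq}
\end{equation}
where $\hat w_b(q)=\sum_{y\ne0}e^{-iq\cdot y}w_b(y)$. From (\ref{u}) and (\ref{w}) we have exactly
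\[
\hat w_b(q)=\frac{e^{iq\cdot b}-1}{\omega(q)}\sum_{b'}c_{b'}e^{-iq\cdot b'}+(e^{-ik\cdot b}-1)\,u(b)+(e^{iq\cdot b}-1)\,c_{-b},
\]
with the first term absent at $q=0$.

Here $q=k-p$ obeys $|q|\ln L\le CL^{-1/2}$. If $q\ne0$, then also $|k|\le C|q|$, and (\ref{c}) gives
\[
\sum_{b'}c_{b'}e^{-iq\cdot b'}=(1+f)\,k\cdot q-fk^2+O(|k|q^2\ln L).
\]
Since $(1+f)k\cdot q-fk^2=k\cdot q-fk\cdot p$, it follows that
\[
\hat w_b(q)=-ib\cdot W+O(|k|L^{-1/2}),\qquad
W=\Big(k-\frac{k\cdot q}{q^2}\,q\Big)+f\,\frac{k\cdot p}{q^2}\,q .
\]
For $q=0$ the same holds with $W=k$. The two parts of $W$ are orthogonal, and they correspond to the two noises of the previous section. In all cases $|W|^2=fk^2B_{nm}$.

From (\ref{B}) we have $B_{n0}=0$, and $f/(1+|n|)^2\le B_{nm}\le(1+|n|)^2/f$ for $m\ne0$. So the terms with $|m|>M$ can be restored at a cost $O(k^2/M)$. We now average (\ref{sq}) over $b$, using (\ref{w2}) and $\sum_b|b\cdot W|^2=2|W|^2$, and find
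\begin{equation}
\big\langle|Z_{t+1}-Z_t|^2\big\rangle=\frac{fk^2}{d}\,\big[Q_n(\theta)+O(\epsilon)\big]\qquad\text{for all }t\ge0. \label{noise}
\end{equation}
The bounds on $B$, together with (\ref{porod}), also give $1/C\le Q_n\le C$ and $|Q_n(\theta)-Q_n(\theta')|\le C|\theta-\theta'|^{1/2}$. In particular, $V_n(\theta)\ge\min(\theta,1)/C$.

\medskip\noindent
(vi) \emph{Summation over time.} By (\ref{drift}) and (\ref{unorm}), the conditional mean of $Z_{t+1}-Z_t$ is $-\lambda Z_t+O(\lambda)$. Let $\xi_t$ be the increment minus this conditional mean. The $\xi_t$ have zero mean and are uncorrelated. Their variance is also given by (\ref{noise}), since the squared conditional mean is $O(\lambda^2N^2)=O(k^4)$. Solving the recursion, we obtain for every realization
\begin{equation}
\tilde s_k(t)=(1-\lambda)^t\,\tilde s_k(0)+\sum_{j<t}(1-\lambda)^{t-1-j}\,\xi_j+O(1). \label{path}
\end{equation}

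The factor $fk^2/(dN)$ is $n^2$ times the increment of $\theta$ per step. The variance of the sum in (\ref{path}), divided by $N$, is therefore a Riemann sum for $V_n(\theta)$. By (\ref{c}), (\ref{noise}) and the continuity bound on $Q_n$, its error is $O(\epsilon\min(\theta,1))$. So this variance is $NV_n(\theta)[1+O(\epsilon)]$.

Since $NV_n\ge\min(t/L^2,N)/C$, the $O(1)$ term in (\ref{path}) causes a relative error $O(L/\sqrt t+N^{-1/2})$, both in the mean square and in the variance.

It remains to replace $(1-\lambda)^{2t}$ by $e^{-n^2\theta}$. For $\theta\le\ln^2L$, the relative error is $O(L^{-1}\ln^3L)$. For larger $\theta$, either factor multiplied by $S_k(0)\le N$ is $O(1/L)$, while $V_n\ge1/C$. This completes the proof of (\ref{main}) and of the statement about the variance.

\paragraph*{Power laws and dips.}

For the slab, $a_m=4/[L\sin(\pi l/L)]^2$ if $m=le_1$ with $l$ odd, and $a_m=0$ otherwise. Replacing this by $4/(\pi l)^2$, with $l$ running over all odd integers, changes $Q_n$ by only $O(1/L)$. Take $k$ along $e_1$, and let $n>0$ now denote its index. Then $B=fl^2/(n-l)^2$ for $l\ne n$.

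For even $n$ we have $S_k(0)=0$ and $\sum_{l\,\rm odd}(n^2-l^2)^{-1}=0$. Thus $S_k$ is given by
\begin{equation}
V_n(\theta)=\frac{4n^2}{\pi^2}\sum_{l\ \rm odd}\frac1{n^2-l^2}
\left[\frac{1-e^{-l^2\theta}}{l^2}+f\,\frac{e^{-l^2\theta}-e^{-n^2\theta}}{(n-l)^2}\right]. \label{even}
\end{equation}
The first term is the KD solution of ASZ, with their scaled time $2\theta/f$ replaced by $\theta$. The ratio of the two clocks is $2/f$, or $2(\pi-1)\approx4.28$ in $d=2$, close to the reported $4.5$. This ratio already follows from the one-tracer results \cite{BH,CH}. The KD term increases monotonically, because $Q_n$ does when $B=0$. The second term is new, and shows that VMD is not KD with a slower clock.

At $\theta=0$ we have $Q_n=(4f/\pi^2)\sum_{l\,\rm odd}(n-l)^{-2}=f$. Hence, for even $n$,
\begin{equation}
S_k(t)=\frac{f^2k^2t}{dL^d}\,[1+o(1)]\qquad\text{throughout }L^2\ll t\ll L^{d+2}. \label{linear}
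\end{equation}
The short-time exponent measured by ASZ is therefore exactly $1$. For KD, $Q_n$ starts from zero and grows as $\theta^{1/2}$, which gives their $3/2$.

Modes parallel to the interfaces also grow linearly. For a vector $n\perp e_1$ we have $B=l^2/[f(n^2+l^2)]$, and in the same range of times
\[
S_k(t)=\frac{2\tanh(\pi|n|/2)}{\pi|n|}\,\frac{k^2t}{dL^d}\,[1+o(1)].
\]
This amplitude does not contain $f$, so the ratio of the two slopes measures the correlation factor.

To locate the even dips, we sum (\ref{even}) in closed form. Let $\zeta$ be a centered Gaussian variable of variance $2\theta$. Let $\Lambda(\zeta)=(4/\pi^2)\sum_{l\,\rm odd}e^{il\zeta}/l^2$ be the triangle wave, which equals $1-2|\zeta|/\pi$ for $|\zeta|\le\pi$. Then
\[
Q_n=1-\langle\Lambda(\zeta)\rangle+f\langle\Lambda(\zeta)\cos n\zeta\rangle .
\]
If we use $1-2|\zeta|/\pi$ for all $\zeta$, the error in $\Lambda$ is at most $4|\zeta|/\pi$, and it occurs only for $|\zeta|>\pi$. The error in $Q_n$, and hence in $V_n$, is then at most $3\sqrt\theta\,e^{-\pi^2/4\theta}$.

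Put $z=n\sqrt\theta$ and $\kappa=4\pi^{-3/2}$, and let $F(z)=e^{-z^2}\int_0^ze^{r^2}dr$ be Dawson's integral. Up to the error just stated, the Gaussian averages give
\[
Q_n=fe^{-z^2}+\frac{\kappa z}n\,\big[1-f+2fzF(z)\big].
\]
Solving $dV_n/d(z^2)+V_n=Q_n$ with the help of $F'=1-2zF$, we find
\begin{equation}
V_n=fz^2e^{-z^2}+\frac\kappa n\Big\{z-F(z)+f\Big[\big(z^4+\tfrac14\big)F(z)-\tfrac12z^3-\tfrac14z\Big]\Big\}. \label{closed}
\end{equation}
Both $F$ and the square bracket are bounded. For large $n$, the first term produces a peak near $z=1$, whose height tends to $f/e$ (about $0.17$ in $d=2$). By the time $z^2=2\ln n$, the structure factor has fallen to $O(\sqrt{\ln n}/n)$. It then follows the $n$-independent law $\kappa\sqrt\theta$ while $\theta\ll1$. The even dip is thus the aftermath of an overshoot. Uneven visits of the vacancy excite the mode while the interfaces are sharper than its wavelength, and this source dies out before the local noise has built up.

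For finite $n$, insert $F(1.5)=0.428249$ and $F(1.6)=0.399940$ into (\ref{closed}). The neglected error is below $10^{-14}$ for $n\ge6$, and to five decimals
\begin{equation}
V_n\big|_{z=1.6}-V_n\big|_{z=1.5}=-0.03925\,f+\frac{0.09217+0.04343\,f}{n}. \label{test}
\end{equation}
This is negative for $n\ge8$ when $f\ge1/(\pi-1)$, and for $n\ge6$ when $f\ge1/2$. Since $V_n$ starts at $0$, is below $1$ at these points, and tends to $1$, it has a maximum followed by a minimum. Hence \emph{every even mode with $n\ge8$ in $d=2$, and with $n\ge6$ in $d\ge3$, has a dip once $L$ is large enough.}

In $d=2$, (\ref{test}) changes sign at $n\approx6.1$, so the mode $n=6$ is marginal. Its values at $z=1.4,\,1.5,\,1.6,\,1.7$ are $0.2500,\,0.2509,\,0.2513,\,0.2520$. ASZ, at $L=160$, report a slightly lower threshold, with a shoulder at $n=4$ and a dip at $n=6$. We have not determined whether finite size or sampling noise accounts for this difference. Nor have we proved that the modes below the threshold are monotonic.

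The odd dips have the cause that ASZ proposed: the initial order in the mode decays before the disorder saturates. Equation (\ref{main}) turns this into a proof for VMD. For odd $n\ge3$ and large $\theta$, (\ref{VQ}) gives
\[
V_n=1-\kappa_ne^{-\theta}+O(\theta e^{-9\theta}),\qquad
\kappa_n=\frac{4n^2}{\pi^2(n^2-1)}\Big[2-\frac f{(n-1)^2}-\frac f{(n+1)^2}\Big]>0 .
\]
Choose $e^{-\theta}=L^{-\gamma}$ with $d/(n^2-1)<\gamma<1/2$. Then $S_k=1-\kappa_nL^{-\gamma}[1+o(1)]$. This is below both the initial value, which is of order $N$, and the final value $1+O(\epsilon)$. Such a $\gamma$ exists if $n^2>2d+1$, which covers every odd $n\ge3$ in two and three dimensions.

\paragraph*{Conclusions.}

We have obtained the structure factors of single-vacancy disordering in the intermediate and late regimes, for general sharp initial patterns and with a uniform error bound. The only lattice constant that enters is the tracer correlation factor $f$. It sets the clock, as expected, but it also enters a nonlocal noise kernel $B_{nm}$. This kernel produces the linear growth and the even dips that distinguish VMD from KD.

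Some problems are left open. Our estimates concern a fixed mode index, and the exponent in $\epsilon$ is probably not optimal. We have calculated only the first two moments of $\tilde s_k$, although (\ref{path}) suggests a Gaussian limit. The two-noise picture suggests that the same kernel applies to a dilute gas of conserved vacancies, but our proof treats only one. Finally, at finite temperature the path of the vacancy depends on the spins, and the closed equation for $\Gamma_t$ is lost.

\end{document}
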